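\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Mp}{\mathrm{Mp}(2d,\R)}
\newcommand{\Sp}{\mathrm{Sp}(2d,\R)}
\newcommand{\GL}{\mathrm{GL}(2d,\R)}
\newcommand{\AF}{\mathrm{A}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[The metaplectic action on modulation spaces: a short proof]
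{A short proof of the classification of metaplectic operators bounded on
modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of F\"uhr and Shafkulovska that a
metaplectic operator preserves $\M^{p,q}(\R^d)$ precisely when $p=q$ or its
symplectic matrix is upper block triangular. The proof adapts H\"ormander's
translation argument: adding $n$ widely spaced time-frequency shifts of a
function along a line multiplies its norm by $n^{1/p}$ or by $n^{1/q}$,
depending on the direction of the line. No matrix is factorized and no
Gaussian integral is computed. The same count gives the weighted version of
the theorem without a lifting theorem.
\end{abstract}

\maketitle

\section{Introduction}

A metaplectic operator $\hS$ moves the time-frequency content of a function
according to a symplectic matrix $S$. The modulation space $\M^{p,q}(\R^d)$
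measures this content by an $L^p$-norm in time, followed by an $L^q$-norm in
frequency. Both objects are treated in detail in the textbooks
\cite{CR,Folland,Groechenig}. This note concerns the question of when the
operator preserves the space.

For $p=q$ it always does; see, for instance, \cite{CNT}. For $p\neq q$,
Cordero, Nicola and Rodino \cite[Sec.~7]{CNR} observed that upper block
triangular matrices give bounded operators, whereas multiplication by a chirp
is unbounded. The complete answer is due to F\"uhr and Shafkulovska \cite{FS}.
It has since entered the theory of metaplectic Wigner distributions
\cite{CG}; see also the surveys \cite{CCGR,CGsurvey}.

The difficult part is the necessity of the triangular form, and the only proof
of it known to us is the original one. That proof reduces $S$ to two normal
forms by the Dopico--Johnson factorization \cite{DJ}, evaluates the mixed
norms of linearly transformed ambiguity functions of dilated Gaussians, and
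analyzes the resulting determinants in three cases. The passage to weighted
spaces in \cite{FS} uses, in addition, the lifting theorem of Gr\"ochenig and
Toft \cite{GT}.

\subsection{Contributions}
We give a new proof of the following result \cite[Thm.~3.2]{FS}, which appears
below as Theorem~\ref{thm:main}.

\begin{theorem*}
Let $p,q\in[1,\infty]$, and let $\hS\in\Mp$ have projection $S\in\Sp$. Then
these conditions are equivalent:
\begin{enumerate}[(a)]
\item $\hS$ maps $\M^{p,q}(\R^d)$ into itself.
\item $\hS$ is a bounded operator on $\M^{p,q}(\R^d)$.
\item $p=q$, or $S$ is upper block triangular.
\end{enumerate}
If they hold, $\hS$ is an automorphism of $\M^{p,q}(\R^d)$.
\end{theorem*}

The idea is to place $n$ copies of one bump far apart on a line in phase
space. If the line lies in $X=\R^d\times\{0\}$, the copies occupy the same
frequencies, so the inner norm counts them and produces the factor $n^{1/p}$.
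On any other line through the origin their frequencies separate, so the outer
norm counts them and produces $n^{1/q}$. A matrix with $SX\neq X$ moves some
line out of $X$ and some line into $X$. For one of these two lines, the norm
grows by the factor $n^{\abs{1/p-1/q}}$. Lemma~\ref{lem:count} makes the count
precise, and it replaces the factorization, the normal forms and all Gaussian
computations.

The same lemma yields the second main result of F\"uhr and Shafkulovska
\cite[Thm.~4.6]{FS}; see Theorem~\ref{thm:weighted}. Since no lifting theorem
is involved, the weight need not be even.

\begin{theorem*}
If $m$ is a moderate weight with $m\asymp m\circ S^{-1}$, the preceding
theorem also holds for $\M^{p,q}_m(\R^d)$. In particular, boundedness of $\hS$
on $\M^{p,q}_m(\R^d)$ and on $\M^{p,q}(\R^d)$ are equivalent.
\end{theorem*}

Comparing exponents by means of distant translates is a classical device.
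H\"ormander \cite[Thm.~1.1]{Hormander} used it, with two translates, to show
that a bounded translation invariant operator $L^p\to L^q$ vanishes if
$q<p<\infty$. The variant with $n$ translates is folklore, and sums of shifted
bumps are familiar test functions on modulation spaces; see, e.g., \cite{ST}.
What we add is the observation that, for a mixed norm, the exponent in this
argument depends on the direction of translation, and that this dependence
alone determines the admissible matrices. The easy implications are obtained
essentially as in \cite{FS}, and we include their proofs.

\subsection{Outline}
Section~\ref{sec:notation} lists the textbook facts that we use.
Section~\ref{sec:unweighted} proves the main theorem and its analogue for
mixed-norm Lebesgue spaces. Section~\ref{sec:weighted} adds weights.

\section{Definitions and standard facts}\label{sec:notation}

We write $z=(x,\omega)\in\R^d\times\R^d$ and put $1/\infty=0$. The relation
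$a\asymp b$ means that $C^{-1}b\leq a\leq Cb$ for a constant $C>0$. The
\emph{symmetric time-frequency shifts} are the unitary operators
\[
\rho(x,\omega)f(y)=e^{2\pi i\omega\cdot(y-x/2)}f(y-x),
\]
and the \emph{cross-ambiguity function} of $f\in\Sch'(\R^d)$ and
$g\in\Sch(\R^d)$ is $\AF(f,g)(z)=\langle f,\rho(z)g\rangle$. It has the same
modulus as the short-time Fourier transform. Since $\rho(\lambda)^*\rho(z)$ is
a unimodular multiple of $\rho(z-\lambda)$, we have
\begin{equation}\label{eq:shift}
\abs{\AF(\rho(\lambda)f,g)(z)}=\abs{\AF(f,g)(z-\lambda)},
\qquad z,\lambda\in\R^{2d}.
\end{equation}

For $p,q\in[1,\infty]$, the Banach space $L^{p,q}(\R^{2d})$ carries the
translation invariant norm
\[
\norm{F}_{p,q}=\big\lVert\,\omega\mapsto\norm{F(\cdot,\omega)}_p\,\big\rVert_q .
\]
A measurable function $m:\R^{2d}\to(0,\infty)$ is a \emph{moderate weight} if
\begin{equation}\label{eq:moderate}
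m(z)\leq C(1+\abs{z-w})^N\,m(w),\qquad z,w\in\R^{2d},
\end{equation}
for some $C,N>0$. We fix a window $g\in\Sch(\R^d)\setminus\{0\}$. The
\emph{modulation space} $\M^{p,q}_m(\R^d)$ consists of all $f\in\Sch'(\R^d)$
for which
\[
\norm{f}_{\M^{p,q}_m}=\norm{m\,\AF(f,g)}_{p,q}
\]
is finite. The subscript is dropped when $m\equiv1$. The following facts can
be found in \cite[Ch.~11]{Groechenig} and \cite[Sec.~2.3]{CR}.

\begin{proposition}\label{prop:facts}
Let $p,q\in[1,\infty]$ and let $m$ be a moderate weight.
\begin{enumerate}[(a)]
\item If $f\in\Sch(\R^d)\setminus\{0\}$, then
$\AF(f,g)\in\Sch(\R^{2d})\setminus\{0\}$.
\item $\M^{p,q}_m(\R^d)$ is a Banach space, continuously embedded in
$\Sch'(\R^d)$.
\item Every nonzero Schwartz window defines the same space, with an equivalent
norm.
\end{enumerate}
\end{proposition}

\subsection{Symplectic matrices and metaplectic operators}
Each element $\hS$ of the metaplectic group $\Mp$ is a unitary operator on
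$L^2(\R^d)$. It is tied to its projection $S$ in the symplectic group
$\Sp\subseteq\GL$ by
\begin{equation}\label{eq:intertwine}
\hS\rho(\lambda)=\rho(S\lambda)\hS,\qquad\lambda\in\R^{2d}.
\end{equation}
It restricts to a topological automorphism of $\Sch(\R^d)$ and extends by
duality to one of $\Sch'(\R^d)$ \cite[Prop.~4.27]{Folland}. Unitarity and
\eqref{eq:intertwine} give
\begin{equation}\label{eq:covariance}
\AF(\hS f,\hS g)=\AF(f,g)\circ S^{-1},\qquad f\in\Sch'(\R^d).
\end{equation}
A matrix $S\in\GL$ is \emph{upper block triangular} if its lower left
$d\times d$ block vanishes. Equivalently, $SX=X$, where
\[
X=\R^d\times\{0\}.
\]

\section{The classification on \texorpdfstring{$\M^{p,q}(\R^d)$}{modulation
spaces} and on \texorpdfstring{$L^{p,q}(\R^{2d})$}{Lebesgue spaces}}
\label{sec:unweighted}

We first record why invariance of a space implies boundedness.

\begin{proposition}\label{prop:closed}
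Let $Y$ be a Banach space continuously embedded in $\Sch'(\R^l)$, and let $T$
be a continuous linear operator on $\Sch'(\R^l)$ with $TY\subseteq Y$. Then
$T$ is bounded on $Y$.
\end{proposition}

\begin{proof}
If $f_j\to f$ and $Tf_j\to h$ in $Y$, then both limits hold in $\Sch'(\R^l)$,
so $h=Tf$. Now apply the closed graph theorem.
\end{proof}

Our goal is the following theorem.

\begin{theorem}[F\"uhr, Shafkulovska]\label{thm:main}
Let $p,q\in[1,\infty]$, and let $\hS\in\Mp$ have projection $S\in\Sp$. Then
these conditions are equivalent:
\begin{enumerate}[(a)]
\item $\hS$ maps $\M^{p,q}(\R^d)$ into itself.
\item $\hS$ is a bounded operator on $\M^{p,q}(\R^d)$.
\item $p=q$, or $S$ is upper block triangular.
\end{enumerate}
If they hold, $\hS$ is an automorphism of $\M^{p,q}(\R^d)$.
\end{theorem}

Proposition~\ref{prop:closed} takes care of (a)$\Leftrightarrow$(b). The
implication (c)$\Rightarrow$(b) rests on a change of variables, as in
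\cite[Thms.~3.4 and~3.5]{FS}.

\begin{proposition}\label{prop:change}
Let $S\in\GL$. If $p=q$ or $S$ is upper block triangular, there is a constant
$c_S>0$ such that $\norm{F\circ S^{-1}}_{p,q}=c_S\norm{F}_{p,q}$ for all
measurable $F$.
\end{proposition}

\begin{proof}
For $p=q$ the norm is that of $L^p(\R^{2d})$, and $c_S=\abs{\det S}^{1/p}$. If
$S$ has blocks $S_{ij}$ with $S_{21}=0$, then
\[
(F\circ S^{-1})(x,\omega)
=F\big(S_{11}^{-1}(x-S_{12}S_{22}^{-1}\omega),\,S_{22}^{-1}\omega\big).
\]
Substituting first in $x$ and then in $\omega$ gives
$c_S=\abs{\det S_{11}}^{1/p}\abs{\det S_{22}}^{1/q}$.
\end{proof}

For the remaining implication (b)$\Rightarrow$(c), we assign an exponent to
each $\lambda\in\R^{2d}\setminus\{0\}$:
\[
r(\lambda)=
\begin{cases}
p,&\lambda\in X,\\
q,&\lambda\notin X.
\end{cases}
\]
We call a measurable function $H$ \emph{rapidly decreasing} if
$(1+\abs{z})^LH(z)$ is bounded for every $L$.

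\begin{lemma}\label{lem:count}
Let $H\geq0$ be rapidly decreasing on $\R^{2d}$, let $\lambda\neq0$ and
$n\in\N$. For $1\leq k\leq n$ and $t>0$, let $F_{k,t}$ be measurable with
$\abs{F_{k,t}(z)}=H(z-kt\lambda)$. Then
\begin{equation}\label{eq:count}
\lim_{t\to\infty}\Big\lVert\sum_{k=1}^nF_{k,t}\Big\rVert_{p,q}
=n^{1/r(\lambda)}\norm{H}_{p,q}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $H(z)=0$ for $\abs{z}>R$. Write $\lambda=(a,b)$ and
$h(\omega)=\norm{H(\cdot,\omega)}_p$, so that $\norm{h}_q=\norm{H}_{p,q}$.

If $b=0$ and $t\abs{a}>2R$, then for each $\omega$ the $n$ functions
$F_{k,t}(\cdot,\omega)$ have disjoint supports and the same $L^p$-norm
$h(\omega)$. The inner norm of the sum is therefore $n^{1/p}h(\omega)$, and
its mixed norm is $n^{1/p}\norm{h}_q$.

If $b\neq0$ and $t\abs{b}>2R$, then for each $\omega$ at most one of the
functions $F_{k,t}(\cdot,\omega)$ is nonzero. The inner norm of the sum is
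therefore $\sum_kh(\omega-ktb)$. These $n$ translates of $h$ have disjoint
supports, so the mixed norm is $n^{1/q}\norm{h}_q$.

For general $H$, cut off $H$ outside the ball $\abs{z}\leq R$, and each
$F_{k,t}$ outside the ball $\abs{z-kt\lambda}\leq R$. By the triangle
inequality, this changes both $\norm{\sum_kF_{k,t}}_{p,q}$ and
$n^{1/r(\lambda)}\norm{H}_{p,q}$ by at most $n\varepsilon_R$, where
\[
\varepsilon_R=\norm{H\one_{\{\abs{z}>R\}}}_{p,q}
\leq R^{-1}\big\lVert\,\abs{z}H\,\big\rVert_{p,q}.
\]
Hence the two quantities differ by at most $2n\varepsilon_R$ for all large
$t$. As $\varepsilon_R\to0$ for $R\to\infty$, this proves \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (a) and (b) are equivalent by Propositions~\ref{prop:facts}(b)
and~\ref{prop:closed}.

Assume (c). Changing the window from $g$ to $\hS g$, and then using
\eqref{eq:covariance} and Proposition~\ref{prop:change}, we find
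\[
\norm{\hS f}_{\M^{p,q}}\asymp\norm{\AF(\hS f,\hS g)}_{p,q}
=c_S\norm{f}_{\M^{p,q}}.
\]
This gives (b). Since $S^{-1}$ also satisfies (c), $\hS$ is an automorphism.

Now assume that (c) fails. Then $X$ and $S^{-1}X$ are distinct subspaces of
equal dimension, so neither contains the other. Choose
$\lambda\in X\setminus S^{-1}X$ if $p>q$, and $\lambda\in S^{-1}X\setminus X$
if $p<q$. In both cases
\begin{equation}\label{eq:direction}
\frac1{r(S\lambda)}-\frac1{r(\lambda)}=\Big|\frac1p-\frac1q\Big|>0.
\end{equation}
Fix any $f\in\Sch(\R^d)\setminus\{0\}$. By \eqref{eq:intertwine}, the Schwartz
function
\[
f_{n,t}=\sum_{k=1}^n\rho(kt\lambda)f
\qquad\text{satisfies}\qquad
\hS f_{n,t}=\sum_{k=1}^n\rho(ktS\lambda)\hS f .
\]
By \eqref{eq:shift} and Proposition~\ref{prop:facts}(a),
Lemma~\ref{lem:count} applies to the ambiguity functions of both sums, with
$H=\abs{\AF(f,g)}$ and $H=\abs{\AF(\hS f,g)}$, respectively. Thus
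\[
\lim_{t\to\infty}\frac{\norm{\hS f_{n,t}}_{\M^{p,q}}}{\norm{f_{n,t}}_{\M^{p,q}}}
=\frac{n^{1/r(S\lambda)}\,\norm{\hS f}_{\M^{p,q}}}
      {n^{1/r(\lambda)}\,\norm{f}_{\M^{p,q}}}
=n^{\abs{1/p-1/q}}\,\frac{\norm{\hS f}_{\M^{p,q}}}{\norm{f}_{\M^{p,q}}}.
\]
Since $\hS f\neq0$, the right-hand side is unbounded in $n$, so (b) fails.
\end{proof}

\begin{remark}
All test functions lie in $\Sch(\R^d)$. So if (c) fails, the restriction of
$\hS$ to $\Sch(\R^d)$ has no bounded extension to $\M^{p,q}(\R^d)$ at all.
This includes infinite exponents, for which $\Sch(\R^d)$ is not dense.
\end{remark}

The companion result for Lebesgue spaces \cite[Thm.~3.3]{FS} follows in the
same way, and the matrix need not be symplectic.

\begin{corollary}\label{cor:lebesgue}
Let $p,q\in[1,\infty]$ and $S\in\GL$. The operator $F\mapsto F\circ S^{-1}$
maps $L^{p,q}(\R^{2d})$ into itself if and only if it is bounded there, and
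this happens if and only if $p=q$ or $S$ is upper block triangular.
\end{corollary}

\begin{proof}
By H\"older's inequality, $L^{p,q}(\R^{2d})$ embeds continuously in
$\Sch'(\R^{2d})$, so Proposition~\ref{prop:closed} gives the first
equivalence. Proposition~\ref{prop:change} shows that the last condition is
sufficient. If it fails, choose $\lambda$ as in \eqref{eq:direction}, let $H$
be the indicator function of the unit ball, and put
$F=\sum_{k=1}^nH(\cdot-kt\lambda)$. Then
$F\circ S^{-1}=\sum_{k=1}^n(H\circ S^{-1})(\cdot-ktS\lambda)$. By
Lemma~\ref{lem:count}, the quotient
$\norm{F\circ S^{-1}}_{p,q}/\norm{F}_{p,q}$ tends to a fixed positive multiple
of $n^{\abs{1/p-1/q}}$ as $t\to\infty$, so the operator is unbounded.
\end{proof}

\section{Weighted spaces}\label{sec:weighted}

On a ball of fixed radius, a moderate weight is comparable to its value at the
center. Dividing each summand of the test function by that value therefore
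restores the count, up to constants.

\begin{lemma}\label{lem:weighted}
Let $m$ be a moderate weight and $\mu$ a function with $\mu\asymp m$. For
$f\in\Sch(\R^d)\setminus\{0\}$ and $\lambda\neq0$, put
\begin{equation}\label{eq:test}
f_{n,t}=\sum_{k=1}^n\frac{\rho(kt\lambda)f}{\mu(kt\lambda)}.
\end{equation}
There are $c_1,c_2>0$ such that, for every $n\in\N$ and all $t$ beyond a
threshold depending on $n$,
\[
c_1\,n^{1/r(\lambda)}\leq\norm{f_{n,t}}_{\M^{p,q}_m}\leq c_2\,n^{1/r(\lambda)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:moderate}, there is a function $v(z)=C'(1+\abs{z})^N$ with
$1/v(z-w)\leq m(z)/\mu(w)\leq v(z-w)$ for all $z,w$. Let $H=\abs{\AF(f,g)}$.
By \eqref{eq:shift}, we have $m\,\AF(f_{n,t},g)=\sum_kF_{k,t}$, where
\[
(H/v)(z-kt\lambda)\leq\abs{F_{k,t}(z)}\leq(Hv)(z-kt\lambda).
\]
As $H/v$ is continuous and not identically zero, there are a ball $B$ and a
number $\delta>0$ with $H/v\geq2\delta$ on $B$. Fix $n$. On $kt\lambda+B$ we
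have $\abs{F_{k,t}}\geq2\delta$, while the other $n-1$ summands tend to zero
uniformly there as $t\to\infty$, because $Hv$ is rapidly decreasing. For large
$t$ the balls $kt\lambda+B$ are also disjoint, and hence
\[
\delta\sum_{k=1}^n\one_B(z-kt\lambda)
\leq\Big|\sum_{k=1}^nF_{k,t}(z)\Big|
\leq\sum_{k=1}^n(Hv)(z-kt\lambda),\qquad z\in\R^{2d}.
\]
Applying Lemma~\ref{lem:count} to the two outer sums proves the claim with
$c_1=\frac{\delta}{2}\norm{\one_B}_{p,q}$ and $c_2=2\norm{Hv}_{p,q}$.
\end{proof}

\begin{theorem}\label{thm:weighted}
Let $p,q\in[1,\infty]$, let $\hS\in\Mp$ have projection $S$, and let $m$ be a
moderate weight with $m\asymp m\circ S^{-1}$. Then Theorem~\ref{thm:main}
holds with $\M^{p,q}_m(\R^d)$ in place of $\M^{p,q}(\R^d)$. In particular,
boundedness of $\hS$ on $\M^{p,q}_m(\R^d)$ and on $\M^{p,q}(\R^d)$ are
equivalent.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:closed} again gives (a)$\Leftrightarrow$(b). If (c)
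holds, then a change of window, \eqref{eq:covariance} and
Proposition~\ref{prop:change} yield
\[
\norm{\hS f}_{\M^{p,q}_m}
\asymp\norm{m\cdot(\AF(f,g)\circ S^{-1})}_{p,q}
\asymp\norm{(m\,\AF(f,g))\circ S^{-1}}_{p,q}
=c_S\norm{f}_{\M^{p,q}_m}.
\]
The hypothesis also implies $m\asymp m\circ S$, so the same argument applies
to $\hS^{-1}$, and $\hS$ is an automorphism.

If (c) fails, choose $\lambda$ as in \eqref{eq:direction} and define $f_{n,t}$
by \eqref{eq:test} with $\mu=m$. By \eqref{eq:intertwine},
\[
\hS f_{n,t}=\sum_{k=1}^n
\frac{\rho(ktS\lambda)\hS f}{(m\circ S^{-1})(ktS\lambda)} .
\]
This is again of the form \eqref{eq:test}, with $(f,\lambda,\mu)$ replaced by
$(\hS f,S\lambda,m\circ S^{-1})$. Lemma~\ref{lem:weighted} thus provides
$c>0$, independent of $n$, such that for each $n$ and all sufficiently large
$t$,
\[
\norm{\hS f_{n,t}}_{\M^{p,q}_m}
\geq c\,n^{\abs{1/p-1/q}}\,\norm{f_{n,t}}_{\M^{p,q}_m}>0 .
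\]
So (b) fails.
\end{proof}

\section*{Concluding remarks}

The proof of Theorem~\ref{thm:main} uses no duality or interpolation between
modulation spaces, and it carries over to the range $0<p,q\leq\infty$ in which
the theorem is stated in \cite{CGsurvey}. Indeed,
Proposition~\ref{prop:facts} holds there with quasi-norms in place of norms
\cite{GS}, and the closed graph theorem is valid for quasi-Banach spaces. The
only step to modify is the truncation in Lemma~\ref{lem:count}. With
$s=\min\{1,p,q\}$, the functional $\norm{\cdot}_{p,q}^s$ is subadditive, so
the $s$-th powers of the two quantities compared there differ by at most
$2n\varepsilon_R^s$ for large $t$.

In Theorem~\ref{thm:weighted}, the hypothesis $m\asymp m\circ S^{-1}$ lets one
set of coefficients normalize the bumps both before and after $\hS$ is
applied. The classification without this hypothesis, which is raised as a
problem in \cite{FS}, is not addressed here.

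\begin{thebibliography}{99}

\bibitem{CCGR}
A.~Caputo, E.~Cordero, G.~Giacchi and L.~Rodino,
\emph{Modulation spaces: from Feichtinger's original definition to modern
Gabor and symplectic characterizations}, arXiv:2609.33894 (2026).

\bibitem{CNT}
A.~Cauli, F.~Nicola and A.~Tabacco,
\emph{Strichartz estimates for the metaplectic representation},
Rev. Mat. Iberoam. 35 (2019), 2079--2092.

\bibitem{CG}
E.~Cordero and G.~Giacchi,
\emph{Symplectic analysis of time-frequency spaces},
J. Math. Pures Appl. 177 (2023), 154--177.

\bibitem{CGsurvey}
E.~Cordero and G.~Giacchi,
\emph{Excursus on modulation spaces via metaplectic operators and related
time-frequency representations}, arXiv:2305.13166 (2023).

\bibitem{CNR}
E.~Cordero, F.~Nicola and L.~Rodino,
\emph{Time-frequency analysis of Fourier integral operators},
Commun. Pure Appl. Anal. 9 (2010), 1--21.

\bibitem{CR}
E.~Cordero and L.~Rodino,
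\emph{Time-Frequency Analysis of Operators}, De Gruyter, Berlin, 2020.

\bibitem{DJ}
F.~M.~Dopico and C.~R.~Johnson,
\emph{Parametrization of the matrix symplectic group and applications},
SIAM J. Matrix Anal. Appl. 31 (2009), 650--673.

\bibitem{Folland}
G.~B.~Folland,
\emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{FS}
H.~F\"uhr and I.~Shafkulovska,
\emph{The metaplectic action on modulation spaces},
Appl. Comput. Harmon. Anal. 68 (2024), 101604. Theorem numbers refer to
arXiv:2211.08389.

\bibitem{GS}
Y.~V.~Galperin and S.~Samarah,
\emph{Time-frequency analysis on modulation spaces $M^{p,q}_m$,
$0<p,q\leq\infty$}, Appl. Comput. Harmon. Anal. 16 (2004), 1--18.

\bibitem{Groechenig}
K.~Gr\"ochenig,
\emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{GT}
K.~Gr\"ochenig and J.~Toft,
\emph{Isomorphism properties of Toeplitz operators and pseudo-differential
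operators between modulation spaces}, J. Anal. Math. 114 (2011), 255--283.

\bibitem{Hormander}
L.~H\"ormander,
\emph{Estimates for translation invariant operators in $L^p$ spaces},
Acta Math. 104 (1960), 93--140.

\bibitem{ST}
M.~Sugimoto and N.~Tomita,
\emph{A counterexample for boundedness of pseudo-differential operators on
modulation spaces}, arXiv:math/0701732 (2007).

\end{thebibliography}

\end{document}
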